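\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{p}[thr]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\title{Minimum total distance of graphs of given radius: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Cambie showed that a conjecture of Chen, Wu and An on the graphs of order $n$
and radius $r$ with minimum total distance holds once $n$ is large in terms of $r$.
We give a short, self-contained proof of his theorem, including the characterization
of the extremal graphs. It rests on one observation about spanning trees and one
double count. It also lowers the required order from about $192r^8$ to $10r^2$.
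\end{abstract}

\section{Introduction}

For a connected graph $G=(V,E)$, the quantity $W(G)=\sum_{\{u,v\}\subset V}d(u,v)$ is
known as the total distance or Wiener index. Its minimum for prescribed order and
diameter was found by Plesn\'{\i}k~\cite{P84} in 1984. We consider the problem in which
the radius is prescribed instead; see~\cite{KST} for a survey.

Radius $1$ and $2$ present no difficulty. For larger radius, Chen, Wu and
An~\cite{Chen} predicted that the minimum is attained by the graphs $G_{n,r,s}$, which
arise from the cycle $C_{2r}$ by blowing up two adjacent vertices into cliques
(see Section~\ref{sec:def}).

\begin{conj}[\cite{Chen}]\label{conj}
Let $r\ge3$ and $n\ge 2r$. Among the graphs of order $n$ and radius $r$, the total
distance is minimized precisely by the graphs $G_{n,r,s}$ with
$1\le s\le\frac{n-2r+2}{2}$.
\end{conj}

Cambie~\cite[Theorem~1.2]{C19} proved this for all $n$ beyond some value $n_1(r)$; a
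more detailed version of his proof appears in~\cite{C21}. He also noticed that some
restriction is needed, because the cube $Q_3$ ties with $G_{8,3,1}$. In
Section~\ref{sec:proof} we reprove his theorem in the following form.

\begin{thr}\label{main}
Let $r\ge3$ and $n\ge 10r^2$. Every graph $G$ of order $n$ and radius $r$ has
$W(G)\ge W(G_{n,r,1})$, with equality if and only if $G\cong G_{n,r,s}$ for some
$1\le s\le \frac{n-2r+2}{2}$.
\end{thr}

The argument in~\cite{C19,C21} finds a large clique, and in it a vertex whose deletion
changes neither the radius nor any remaining distance. Such vertices are deleted
repeatedly until one deletion lowers the total distance by the least possible amount.
The graph at that stage is determined by a case analysis, and then the deleted
vertices are put back. This gives $n_1(r)=192a^3(a+1)$, where $a=(r-1)^2$. For $r=3$
that is $61440$, against $90$ in Theorem~\ref{main}.

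Our proof needs no search for a clique, no vertex deletion and no induction. The idea
is to measure distances to a \emph{core}, a connected set that contains, for every
vertex of the graph, a vertex at distance at least $r$ from it. A spanning tree shows
that the distances from any vertex to any core are at least as large as those in
$C_{2r}$ (Lemma~\ref{lem:ball}). A vertex with a small distance sum yields a small core
(Lemma~\ref{lem:core}). One count then gives the bound, and its case of equality forces
the core to be a cycle and the other vertices to form a clique.

Some ingredients come from earlier work. When the core is all of $V$, the bound
$e(v,X)\ge a$ of Lemma~\ref{lem:ball} is contained in the proof
of~\cite[Lemma~3.3]{C19}, where it is obtained differently. So are the two paths used
in Lemma~\ref{lem:core}. From~\cite{C19} we also keep the plan of finding a vertex that
attains this bound and then splitting the total distance along its two paths. The case
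$X=V$, $k=1$ of Lemma~\ref{lem:ball} is the familiar bound $n-2r+2$ on the maximum
degree, usually credited to Vizing~\cite{VZ67}. None of these results is assumed below.

\section{Notation and definitions}\label{sec:def}

Throughout, $G=(V,E)$ is a connected graph of order $n$ and radius $r\ge3$, the
distance $d$ is taken in $G$, and $a=(r-1)^2$. We write $G[X]$ for the subgraph induced
by $X$, and $N[v]$ for the set consisting of $v$ and its neighbours. A vertex $u$ is
\emph{far} from $v$ if $d(u,v)\ge r$. As the radius is $r$, every vertex is far from
some vertex.

\begin{defi}
A set $X\subseteq V$ is a \emph{core} if $G[X]$ is connected and every vertex of $G$,
in $X$ or not, is far from some vertex of $X$.
\end{defi}

In particular, $V$ is a core. For $v\in V$ and $X\subseteq V$, let $f_k(v,X)$ be the
number of $x\in X$ with $d(v,x)>k$. The \emph{excess} of $v$ towards $X$ is
\[
e(v,X)=\sum_{x\in X\setminus\{v\}}\bigl(d(v,x)-1\bigr)=\sum_{k\ge1}f_k(v,X).
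\]
The symmetry of $d$ gives $\sum_{v\in X}e(v,V)=\sum_{v\in V}e(v,X)$. Hence, for every
$X\subseteq V$,
\begin{equation}\label{eq:count}
2W(G)-n(n-1)=\sum_{v\in V}e(v,V)=\sum_{v\in V}e(v,X)+\sum_{v\notin X}e(v,V).
\end{equation}

To construct $G_{n,r,s}$, replace two adjacent vertices of $C_{2r}$ by cliques of orders
$s$ and $n-2r+2-s$, and regard each other vertex as a clique of order $1$. Two of these
$2r$ cliques are completely joined if they are consecutive on the cycle, and have no
edges between them otherwise. This graph has order $n$ and radius $r$.

\section{Conjecture~\ref{conj} for large order}\label{sec:proof}

We first evaluate $W(G_{n,r,s})$. Let $X$ consist of one vertex from each of the $2r$
cliques. Every vertex $v$ has $e(v,X)=2\bigl(1+\dots+(r-2)\bigr)+(r-1)=a$. The vertices
outside $X$ are pairwise adjacent, so they also have $e(v,V)=a$.
By~\eqref{eq:count}, for every $s$,
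\begin{equation}\label{eq:value}
2W(G_{n,r,s})-n(n-1)=an+a(n-2r)=2a(n-r).
\end{equation}

\begin{lem}\label{lem:ball}
Let $X$ be a core and $v\in V$. Then $f_k(v,X)\ge 2r-2k-1$ for $1\le k\le r-1$.
Consequently $e(v,X)\ge a$, and if $e(v,X)=a+t$, then
\begin{equation}\label{eq:range}
2r-2k-1\le f_k(v,X)\le 2r-2k-1+t\qquad\text{for }1\le k\le r-1.
\end{equation}
\end{lem}

\begin{proof}
Every tree $T\subseteq G$ that contains $X$ has a path on $2r$ vertices. Otherwise a
middle vertex of a longest path of $T$ would be within distance $r-1$ of all of $T$,
and so it would be far from no vertex of $X$.

Let $B$ be the set of vertices at distance at most $k$ from $v$. If $B\cap X=\emptyset$,
a spanning tree of $G[X]$ shows that $f_k(v,X)=|X|\ge2r$. Otherwise $G[B\cup X]$ is
connected. Take a breadth-first search tree $T_B$ of $G[B]$ rooted at $v$, extend it to
a spanning tree $T$ of $G[B\cup X]$, and let $P$ be a path on $2r$ vertices in $T$. The
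vertices of $P$ in $B$, if any, form a path in the subtree $T_B$. Since $T_B$ has depth
at most $k$, there are at most $2k+1$ of them. So at least $2r-2k-1$ vertices of $P$ lie
in $X\setminus B$.

The other assertions follow because $\sum_{k=1}^{r-1}(2r-2k-1)=a$.
\end{proof}

\begin{lem}\label{lem:core}
If some vertex $v$ has $e(v,V)=a+t$, then $G$ has a core with at most $2r+5t$ vertices.
\end{lem}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $v$, and let $Y=V\setminus L_1$.
We have $|Y|=1+f_1(v,V)$ and $|L_i|=f_{i-1}(v,V)-f_i(v,V)$, so~\eqref{eq:range} gives
\[
|Y|\le 2r-2+t\qquad\text{and}\qquad |L_i|\le 2+t\quad\text{for }2\le i\le r-1.
\]
Moreover,
\begin{equation}\label{eq:far}
\text{every vertex $y\notin L_{r-1}$ is far from some vertex of $Y$.}
\end{equation}
Indeed, if $d(v,y)\ge r$, then $y$ is far from $v\in Y$. If $d(v,y)\le r-2$, then the
vertices far from $y$ cannot lie in $L_1$.

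Suppose that $t\ge1$. Form $X$ by adding to $Y$ a neighbour in $L_1$ of each vertex of
$L_2$, and a far vertex for each vertex of $L_{r-1}$. Every vertex of $X\setminus\{v\}$
has a neighbour in $X$ that is closer to $v$, so $G[X]$ is connected.
By~\eqref{eq:far}, $X$ is a core, and $|X|\le 2r-2+t+2(2+t)\le 2r+5t$.

Suppose that $t=0$. Then $|L_2|=\dots=|L_{r-1}|=2$ and $|L_r|=1$ by~\eqref{eq:range},
and there are no further layers. Take a shortest path $u_0u_1\dots u_r$ from $u_0=v$ to
$L_r$. A vertex far from $u_1$ is at distance at least $r-1$ from $v$ and differs from
$u_{r-1}$ and $u_r$. So it is the other vertex $w_{r-1}$ of $L_{r-1}$. Take a shortest
path $vw_1\dots w_{r-1}$. We have $w_i\ne u_i$ for $1\le i\le r-1$, because $w_{r-1}$ is
far from $u_1$. Thus the vertices of the two paths form a connected set $X\supseteq Y$
of size $2r$. By~\eqref{eq:far} and the choice of $w_{r-1}$, every vertex other than
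$u_{r-1}$ is far from some vertex of $X$.

It remains to show that $u_{r-1}$ is far from $w_1$. If not, then $d(w_1,u_{r-1})$ is
$r-2$ or $r-1$, so some $c\in N[w_1]$ has $d(c,u_{r-1})=r-2$. This vertex is within
distance $r-1$ of $u_{r-2}$, $u_{r-1}$ and $u_r$. Through $w_1$, it is also within
distance $r-1$ of $u_0,\dots,u_{r-3}$ and of every $w_i$. So $c$ is far from no vertex
of $X$. But $c\ne u_{r-1}$ since $r\ge3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $W(G)\le W(G_{n,r,1})$. In view of~\eqref{eq:value}, it suffices to show
that $G\cong G_{n,r,s}$ for some $s$. Write $\min_{v\in V}e(v,V)=a+t$, where $t\ge0$ by
Lemma~\ref{lem:ball}. Our assumption says that $\sum_{v\in V}e(v,V)\le 2a(n-r)$, so
$t<a$. By Lemma~\ref{lem:core} there is a core $X$ with $|X|\le 2r+5t$.
Now~\eqref{eq:count} and Lemma~\ref{lem:ball} give
\begin{equation}\label{eq:chain}
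\begin{aligned}
2a(n-r)&\ge\sum_{v\in V}e(v,X)+\sum_{v\notin X}e(v,V)\\
&\ge an+(a+t)(n-2r-5t)\\
&=2a(n-r)+t\,(n-2r-5a-5t).
\end{aligned}
\end{equation}
The last bracket is positive, since $n\ge10r^2>2r+10a$. Hence $t=0$ and equality holds
throughout. That is, $|X|=2r$, every vertex has $e(v,X)=a$, and every $v\notin X$ has
$e(v,V)=a$.

It follows that $e(v,V\setminus X)=0$ for $v\notin X$, so $V\setminus X$ is a clique.
Also, \eqref{eq:range} gives $f_1(v,X)=2r-3$, and so $|N[v]\cap X|=3$, for every
$v\in V$. In particular the connected graph $G[X]$ is $2$-regular, so it is a cycle
$x_0x_1\dots x_{2r-1}$. We read indices modulo $2r$.

Each $y\notin X$ is far from some vertex $x_{i+r}$. Its three neighbours on the cycle
are at distance at least $r-1$ from $x_{i+r}$, so they are $x_{i-1}$, $x_i$ and
$x_{i+1}$. Call $i$ the \emph{position} of $y$. Suppose that $y,y'\notin X$ have
positions $i$ and $i+j$ with $2\le j\le r$. Then
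$d(y',x_{i+r})\le\max\{r-j,1\}\le r-2$, which is impossible as $y'$ is adjacent to $y$.
So any two positions are equal or consecutive, and hence all positions lie in
$\{i,i+1\}$ for some $i$. Thus $G$ is the cycle $G[X]$ with $x_i$ and $x_{i+1}$ blown up
into cliques, that is, $G\cong G_{n,r,s}$ with $s$ the order of the smaller clique.
\end{proof}

\section{Conclusion}

The assumption $n\ge 10r^2$ served only to produce a core with $2r$ vertices. If such a
core is given, then~\eqref{eq:chain} holds with $0$ in place of $t$, and the rest of
the proof is unchanged. So Conjecture~\ref{conj} is true for every $n\ge 2r$ among the
graphs that have a core of this size. The cube is not one of them: each of its vertices
is far from its antipode only, so its only core is the whole vertex set.

We have not treated the separate theorem for digraphs~\cite[Theorem~1.4]{C19}. Nor do we
settle Cambie's question whether there are further exceptions of small order. By the
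above, it reduces to the following.

\begin{p}
Let $G\not\cong Q_3$ have radius $r\ge3$, order $n<10r^2$ and no core with $2r$
vertices. Must $W(G)>W(G_{n,r,1})$?
\end{p}

\end{document}
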